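\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{conjecture}{Conjecture (Soundararajan)}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\newcommand{\E}{\mathbb E}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathcal N}

\title{The set of class numbers of imaginary quadratic fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\noindent In what follows $d$ is a negative fundamental discriminant, $\chi_d$ is the Kronecker symbol $\leg{d}{\cdot}$, and $h(d)$ is the class number of $\mathbb Q(\sqrt d)$. The letters $p$, $q$ and $\ell$ are reserved for primes, and $\log_2$ stands for $\log\log$. We ask how many different values $h(d)$ takes. Let $\F(h)$ be the number of $d$ with $h(d)=h$, and put
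\[
\N(H)=\#\{h\le H:\ \F(h)>0\}.
\]
Every positive integer is expected to be a class number, so that $\N(H)=H$. We do not prove this, and we remain far from it. What we prove is a lower bound for $\N(H)$ which exceeds the one previously available by more than a factor $\log H$. It comes from showing that the size of a class number and the exact power of $2$ dividing it can be prescribed together, each in a wide range.

Let us first recall what is known. Gauss asked for the fields with a given class number, Heilbronn showed that $\F(h)$ is always finite, and M.~Watkins [13] determined $\F(h)$ for $h\le100$. The computations of D.~Platt and T.~Trudgian [9] show that every $h<194903$ occurs. The expected size of $\F(h)$ was described by K.~Soundararajan [11], whose prediction was refined for odd $h$ by S.~Holmin, N.~Jones, P.~Kurlberg, C.~McLeman and K.~Petersen [4].

\begin{conjecture}
For large $h$ we have $h/\log h\ll \F(h)\ll h\log h$.
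\end{conjecture}

Very little is known towards the lower bound here. By work of Nagell, and of N.C.~Ankeny and S.~Chowla [1], every integer $n$ divides some class number. However, the discriminants they construct are exponentially large in $n$, and one class number may account for many values of $n$. More can be learnt from Dirichlet's formula
\begin{equation}\label{cnf}
h(d)=\frac{\sqrt{|d|}}{\pi}L(1,\chi_d)\qquad(d<-4).
\end{equation}
Soundararajan [11] used \eqref{cnf} to find the mean value of $\F(h)$, and Y.~Lamzouri [6] sharpened his error term to obtain
\begin{equation}\label{mean}
\sum_{h\le H}\F(h)=\frac{3\zeta(2)}{\zeta(3)}H^2+O\Big(\frac{H^2(\log_2H)^3}{\log H}\Big).
\end{equation}
Thus there is always a class number within $O(H(\log_2H)^3/\log H)$ of $H$, and so
\begin{equation}\label{old}
\N(H)\gg\frac{(\log H)^2}{(\log_2H)^3}.
\end{equation}
This is the best bound that we know how to extract from the literature. Our main result raises the exponent $2$ to $3$.

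\begin{theorem}
For large $H$ we have
\[
\N(2H)-\N(H)\gg\frac{(\log H)^2}{\log_2H},\qquad\text{and}\qquad
\N(H)\gg\frac{(\log H)^3}{\log_2H}.
\]
\end{theorem}

Theorem 1 will be deduced from the following local statement.

\begin{theorem}
Let $\epsilon>0$. There are positive constants $c$ and $C$, depending only on $\epsilon$, with the following property. If $H$ is large in terms of $\epsilon$, and $\lambda$ is an integer with $0\le\lambda\le c\log H/\log_2H$, then at least $H^{2-\epsilon}$ imaginary quadratic fields have a class number $h$ with
\[
|h-H|\le \frac{CH}{\log H},
\]
and a class group whose Sylow $2$-subgroup is $(\Z/2\Z)^\lambda$.
\end{theorem}

Apart from the value of $c$, the range of $\lambda$ is best possible. Indeed Siegel's theorem gives $|d|\le H^3$ for such a field, while genus theory shows that $d$ has $\lambda+1$ distinct prime factors. The case $\lambda=0$ concerns prime discriminants, for which the analogue of the asymptotic \eqref{mean} was found in [4] under the Generalized Riemann Hypothesis, and by Lamzouri [7] unconditionally. In this case Theorem 2 shows that $\gg(\log H)^2$ odd integers up to $H$ are class numbers.

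The fields in Theorem 2 have discriminant $-mp$, where $m$ is a product of $\lambda$ small primes and $p$ is a large prime. By R\'edei's theory, a congruence condition on $p$ is enough to fix the $2$-part of the class group. The modulus of this congruence may be as large as a power of $H$, and our main task is to locate $h(-mp)$ as $p$ runs over so thin a progression. A possible Landau--Siegel zero has to be allowed for; the exceptional character in the next statement is defined in Lemma 2.2 below.

\begin{theorem}
Let $\delta>0$ be sufficiently small, and let $H$ be large in terms of $\delta$. Put
\[
P=H^{\delta},\qquad z=\frac\delta4\log H,\qquad W=4\prod_{q\le z}q.
\]
Let $m$ be an odd positive divisor of $W$, and let $a$ be coprime to $W$ with $am\equiv3\pmod4$. If there is an exceptional character $\tilde\chi$ of level $P$ whose conductor divides $W$, suppose also that $\tilde\chi(a)=-1$. Then there are at least $H^{2-2\delta}$ primes $p\equiv a\pmod W$ for which
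\[
\Big|\log\frac{h(-mp)}{H}\Big|\le\frac{1800}{\delta\log H}.
\]
\end{theorem}

The congruence fixes the Euler factors of $L(1,\chi_{-mp})$ up to $z$. We compare the remaining factors with a random Euler product, in the manner of Elliott and of A.~Granville and Soundararajan [3]. As in [11], it is the factor $\sqrt{|d|}$ in \eqref{cnf} that spreads the class numbers out. The difficulty is that for moduli as large as $P$ the prime number theorem is known only with a small constant as relative error, whereas we have to detect an event of probability about $1/\log H$. We therefore build a minorant for this event in which the coefficient of every character is, in total, no larger than a constant times the main term. An estimate of P.X.~Gallagher [2] then handles all the characters at once.

To sum up, the three factors of $\log H$ in Theorem 1 count the dyadic range containing $h$, the position of $h$ in that range, and the power of $2$ in $h$. To locate $h$ substantially more precisely by this method, one would have to control $\chi_d(q)$ simultaneously for many more than $\log|d|$ primes $q$. We do not know how to show that $\N(H)$ exceeds every power of $\log H$.

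\section{Preparatory Lemmas}

\noindent We quote two results on $L$-functions and primes, and then prove two simple lemmas. Write $L(1,\chi;y)=\prod_{q\le y}(1-\chi(q)/q)^{-1}$. The first lemma is the case $A=20$ of Proposition 2.2 of [3], where the result is attributed in essence to Elliott.

\begin{lemma}
Let $Q$ be large and $2\le y\le Q/2$. With at most $Q^{1/10}$ exceptions, the primitive characters $\chi$ of conductor at most $Q$ satisfy
\[
L(1,\chi)=L(1,\chi;y)\Big(1+O\Big(\frac{\log Q}{y^{1/80}}\Big)\Big).
\]
\end{lemma}

Next we state Gallagher's prime number theorem [2], in the form given by H.L.~Montgomery and R.C.~Vaughan in Lemmas 4.1 and 4.3 of [8].

\begin{lemma}
There are positive absolute constants $c_1$, $c_2$ and $c_3$ for which the following holds. Given $P\ge2$, there is at most one primitive character $\tilde\chi$ of conductor at most $P$ such that $L(s,\tilde\chi)$ has a real zero $\tilde\beta\ge1-c_1/\log P$. If $\tilde\chi$ exists then it is quadratic, $\tilde\beta$ is unique, and we call $\tilde\chi$ the exceptional character of level $P$. For an interval $I\subset(0,\infty)$ and a primitive character $\chi$, define $E(I,\chi)$ by
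\[
\sum_{p\in I}\chi(p)\log p=E(I,\chi)+
\begin{cases}
\sum_{n\in I}1&\text{if $\chi$ has conductor $1$,}\\
-\sum_{n\in I}n^{\tilde\beta-1}&\text{if $\chi=\tilde\chi$,}\\
0&\text{otherwise.}
\end{cases}
\]
If $\exp(\sqrt{\log N})\le P\le N^{c_2}$ then
\[
\sum_{r\le P}\ \sideset{}{^*}\sum_{\chi\ (\mathrm{mod}\ r)}\ \max_{I\subset(0,N]}\frac{|E(I,\chi)|}{|I|+N/P}
\ll\exp\Big(-c_3\frac{\log N}{\log P}\Big),
\]
where the star restricts the sum to primitive characters.
\end{lemma}

We turn to the $2$-part of the class group. Suppose that $d$ is odd, with prime factors $\ell_1,\dots,\ell_t$. Then $d=\ell_1^*\cdots\ell_t^*$, where $\ell^*=(-1)^{(\ell-1)/2}\ell$. The R\'edei matrix $R=(r_{ij})$ is the $t\times t$ matrix over $\mathbb F_2$ given by
\[
(-1)^{r_{ij}}=\leg{\ell_j^*}{\ell_i}\quad(i\ne j),\qquad
(-1)^{r_{ii}}=\leg{d/\ell_i^*}{\ell_i}.
\]
The class group has $2$-rank $t-1$ by genus theory, and it has $4$-rank $t-1-\operatorname{rank}R$ by a theorem of L.~R\'edei [10] (see also [12]). The use of this formula to construct fields is classical, and we need the following instance.

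\begin{lemma}
Let $m=q_1\cdots q_\lambda$ be a product of $\lambda\ge0$ distinct odd primes. There are signs $\epsilon_1,\dots,\epsilon_\lambda$ with the following property. If $p\nmid m$, $mp\equiv3\pmod4$, and $\leg{p}{q_i}=\epsilon_i$ for each $i$, then the class group of $\mathbb Q(\sqrt{-mp})$ has Sylow $2$-subgroup $(\Z/2\Z)^\lambda$.
\end{lemma}

\begin{proof}
Take $d=-mp$, with its prime factors in the order $q_1,\dots,q_\lambda,p$. For distinct $i,j\le\lambda$ the entry $r_{ij}$ does not depend on $p$. For $i\le\lambda$ we have
\[
(-1)^{r_{ii}}=\leg{p}{q_i}\leg{-m/q_i^*}{q_i},
\]
so that $r_{ii}$ may be given either value by the choice of $\epsilon_i$. Let $\Delta_i$ be the leading $i\times i$ minor of $R$, with $\Delta_0=1$. Expanding along the last row, we see that $\Delta_i-r_{ii}\Delta_{i-1}$ depends only on $m$ and $\epsilon_1,\dots,\epsilon_{i-1}$. We may therefore choose the signs in turn so that $\Delta_1=\dots=\Delta_\lambda=1$. Then $R$ has rank at least $\lambda=t-1$. Hence the $4$-rank is $0$, while the $2$-rank is $\lambda$.
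\end{proof}

Finally we introduce the function
\[
\Phi(u)=\Big(1-\frac{u^2}{16}\Big)\Big(\frac{\sin(u/4)}{u/4}\Big)^4 .
\]
For real $u$ we have $|\Phi(u)|\le\min(1,16/u^2)$, and $\Phi(u)\le0$ when $|u|\ge4$. Thus $\Phi$ lies below the indicator function of $(-4,4)$.

\begin{lemma}
For all real $u$ and all integers $k\ge0$ we have
\begin{equation}\label{phi1}
|\Phi^{(k)}(u)|\le1,\qquad\text{and}\qquad\sum_{j\in\Z}|\Phi(j+u)|\ll1.
\end{equation}
Further let $T\ge2$, and suppose that $w_j=1+O((|j|+1)/T)$ for the integers $j$ with $|j|\le T$. Then for all real $v$
\begin{equation}\label{phi2}
\sum_{|j|\le T}w_j\Phi(j+Tv)=\frac{2\pi}3+O\Big(|v|+\frac{\log T}{T}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\Phi$ is entire of exponential type $1$ and is bounded by $1$ on the real line, the first part of \eqref{phi1} is Bernstein's inequality. The second part is clear.

By the Paley--Wiener theorem $\int\Phi(u)e^{-i\xi u}\,du$ vanishes for $|\xi|>1$. So Poisson summation gives, for every real $u$,
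\[
\sum_{j\in\Z}\Phi(j+u)=\int_{-\infty}^\infty\Phi(t)\,dt
=4\int_{-\infty}^{\infty}\Big(\frac{\sin^4x}{x^4}-\frac{\sin^4x}{x^2}\Big)dx
=4\Big(\frac{2\pi}3-\frac\pi2\Big)=\frac{2\pi}3.
\]
If $|v|>\frac12$ then \eqref{phi2} follows from \eqref{phi1}. If $|v|\le\frac12$ then the terms with $|j|>T$ contribute $O(1/T)$ to $\sum_j\Phi(j+Tv)$. Since $|j|\le|j+Tv|+T|v|$, inserting the weights $w_j$ in the other terms changes the sum by
\[
\ll\frac1T\sum_{|j|\le T}\frac{|j+Tv|+T|v|+1}{1+(j+Tv)^2}\ll|v|+\frac{\log T}T. \qedhere
\]
\end{proof}

\section{Random Euler products and polynomial minorants}

\noindent In this section and the next, $\delta\in(0,\frac12)$ is fixed and $P$, $z$, $W$, $m$ and $a$ are as in Theorem 3. Implied constants are absolute once $H$ is large in terms of $\delta$. The symbol $o(1)$ refers to $H\to\infty$, and is uniform in all parameters other than $\delta$. Put
\[
y=(\log H)^{400},\qquad T=\frac{\delta}{300}\log H,
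\]
and let $k$ be the largest even integer with $y^k\le P^{1/2}$. Using the prime number theorem to estimate $W$, we have
\begin{equation}\label{sizes}
k\sim\frac{\delta\log H}{800\log_2H},\qquad\text{and}\qquad m\le W\le P^{1/2}.
\end{equation}

For the primes $q$ in $(z,y]$ we set
\[
b_q=\frac12\leg{-m}{q}\log\frac{q+1}{q-1},
\]
and we take independent random variables $\X(q)$, each equal to $1$ or $-1$ with probability $\frac12$. Let $\mathcal M$ be the set of products of at most $k$ distinct primes from $(z,y]$, including the empty product $1$. Every $n\in\mathcal M$ is odd, squarefree, coprime to $W$, and at most $P^{1/2}$. For such $n$ write $\X(n)=\prod_{q\mid n}\X(q)$. Our model for the fluctuating part of $\log L(1,\chi_{-mp})$ is
\[
\Y=\sum_{z<q\le y}b_q\X(q),\qquad\text{with variance}\qquad
\sigma^2=\sum_{z<q\le y}b_q^2\sim\frac1{z\log z}.
\]

We now replace $\Phi(j+Tv)$ by a polynomial in $v$. Truncating the Taylor series of a band-limited function is a familiar way to exploit limited independence; see for example [5]. For us the essential point is the bound \eqref{l1}, which holds after summing over $j$.

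\begin{proposition}
There are real polynomials $F_j$, for the integers $|j|\le T$, with $F_j(v)\le\Phi(j+Tv)$ for all real $v$, and real numbers $c_j(n)$, such that
\begin{equation}\label{expand}
F_j\Big(\sum_{z<q\le y}b_qx_q\Big)=\sum_{n\in\mathcal M}c_j(n)\prod_{q\mid n}x_q
\end{equation}
for every choice of signs $x_q=\pm1$. Uniformly for $n\in\mathcal M$ we have
\begin{equation}\label{l1}
\sum_{|j|\le T}|c_j(n)|\ll1.
\end{equation}
Further, if $w_j=1+O((|j|+1)/T)$ then
\begin{equation}\label{main}
\sum_{|j|\le T}w_jc_j(n)=
\begin{cases}
2\pi/3+o(1)&\text{if }n=1,\\
o(1)&\text{if }n>1.
\end{cases}
\end{equation}
\end{proposition}

\begin{proof}
We take
\[
F_j(v)=\sum_{i=0}^{k-1}\Phi^{(i)}(j)\frac{(Tv)^i}{i!}-\frac{(Tv)^k}{k!}.
\]
As $k$ is even, Taylor's theorem and \eqref{phi1} show that
\begin{equation}\label{taylor}
0\le\Phi(j+Tv)-F_j(v)\le2\frac{(Tv)^k}{k!}.
\end{equation}
Since $F_j$ has degree $k$ and $x_q^2=1$, there is an expansion \eqref{expand}, and by orthogonality its coefficients are $c_j(n)=\E(F_j(\Y)\X(n))$.

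The even moments of $\Y$ are at most those of a Gaussian of variance $\sigma^2$. Hence
\[
\E\Big(\frac{(T\Y)^k}{k!}\Big)\le\frac{(T\sigma)^k}{2^{k/2}(k/2)!}\le\Big(\frac{eT^2\sigma^2}{k}\Big)^{k/2}.
\]
Our choice of parameters gives
\[
\frac{T^2\sigma^2}{k}\sim\frac{(\delta\log H)^2}{90000}\cdot\frac{4}{\delta\log H\log_2H}\cdot\frac{800\log_2H}{\delta\log H}=\frac8{225}<e^{-3},
\]
so that the expectation is at most $e^{-k}$ for large $H$. It follows from \eqref{taylor} that
\begin{equation}\label{cj}
c_j(n)=\E\big(\Phi(j+T\Y)\X(n)\big)+O(e^{-k}).
\end{equation}
Now $Te^{-k}=o(1)$ by \eqref{sizes}, and so \eqref{l1} follows from \eqref{cj} and \eqref{phi1}. Likewise \eqref{cj} and \eqref{phi2} give
\[
\sum_{|j|\le T}w_jc_j(n)=\frac{2\pi}3\E(\X(n))+O\Big(\E|\Y|+\frac{\log T}T+Te^{-k}\Big).
\]
Here $\E|\Y|\le\sigma=o(1)$, and $\E(\X(n))$ is $1$ for $n=1$ and $0$ otherwise. This proves \eqref{main}.
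\end{proof}

\section{Class numbers along a progression of primes: Proof of Theorem 3}

\noindent Let $p>y$ be a prime with $p\equiv a\pmod W$. Then $d=-mp$ is squarefree and congruent to $1$ modulo $4$, so it is a fundamental discriminant. As $W$ is divisible by $8$ and by every odd prime up to $z$, the values $\chi_d(q)$ for $q\le z$ depend only on $m$ and $a$. For $z<q\le y$ we have $\chi_d(q)=\leg{-m}{q}\leg pq=\pm1$, and so
\[
-\log\Big(1-\frac{\chi_d(q)}q\Big)=b_q\leg pq-\frac12\log\Big(1-\frac1{q^2}\Big).
\]
We may therefore write
\begin{equation}\label{split}
L(1,\chi_d;y)=\Lambda e^{Y(p)},\qquad\text{where}\qquad Y(p)=\sum_{z<q\le y}b_q\leg pq,
\end{equation}
and where
\[
\Lambda=\prod_{q\le z}\Big(1-\frac{\chi_d(q)}q\Big)^{-1}\prod_{z<q\le y}\Big(1-\frac1{q^2}\Big)^{-1/2}
\]
does not depend on $p$. Mertens' theorem gives $1/\log z\ll\Lambda\ll\log z$.

Define $X$ by $\Lambda\sqrt{mX}/\pi=H$, and put $N=e^3X$. By \eqref{sizes}, for large $H$ we have
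\begin{equation}\label{Xsize}
X\ge\frac{H^{2-\delta/2}}{\log H}\ge H,\qquad\text{and}\qquad mN\le H^3.
\end{equation}
For the integers $|j|\le T$ let
\[
I_j=\big(Xe^{2j/T},\,Xe^{2(j+1)/T}\big].
\]
These intervals are disjoint and lie in $(e^{-2}X,N]$, so their elements exceed both $P$ and $y$. We have $|I_j|+N/P\ll X/T$, and uniformly for $\frac12\le\beta\le1$
\begin{equation}\label{Mj}
\sum_{n\in I_j}n^{\beta-1}=\frac{2X^\beta}{T}\Big(1+O\Big(\frac{|j|+1}T\Big)\Big).
\end{equation}

We shall show that the sum
\[
S=\sum_{|j|\le T}\ \sum_{\substack{p\in I_j\\ p\equiv a\ (\mathrm{mod}\ W)}}F_j(Y(p))\log p
\]
is large and positive. Apply \eqref{expand} with $x_q=\leg pq$, and detect the congruence with characters. This gives
\begin{equation}\label{S}
\varphi(W)S=\sum_{\psi\ (\mathrm{mod}\ W)}\overline{\psi}(a)\sum_{n\in\mathcal M}\ \sum_{|j|\le T}c_j(n)\sum_{p\in I_j}\psi(p)\leg pn\log p.
\end{equation}
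Let $\chi_{\psi,n}$ be the primitive character inducing $\psi(\cdot)\leg{\cdot}{n}$. Its conductor is at most $Wn\le P$, and it agrees with $\psi(\cdot)\leg{\cdot}{n}$ at every prime in \eqref{S}. Since $\leg{\cdot}{n}$ is primitive modulo $n$ and $(n,W)=1$, different pairs $(\psi,n)$ give different characters $\chi_{\psi,n}$. We suppose that $\delta\le c_2$, so that by \eqref{Xsize} Lemma 2.2 applies with our values of $P$ and $N$. Inserting it in \eqref{S} produces terms of three kinds.

The trivial character arises only when $\psi$ is principal and $n=1$. By \eqref{Mj} with $\beta=1$, and \eqref{main}, its main term contributes
\[
\sum_{|j|\le T}c_j(1)\sum_{n\in I_j}1=\Big(\frac{4\pi}3+o(1)\Big)\frac XT.
\]

The exceptional character, if there is one, arises from at most one pair $(\tilde\psi,\tilde n)$. Its main term then contributes
\[
-\tilde\psi(a)\sum_{|j|\le T}c_j(\tilde n)\sum_{n\in I_j}n^{\tilde\beta-1},
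\]
which we evaluate by \eqref{Mj} with $\beta=\tilde\beta$, and \eqref{main}. If $\tilde n>1$ the result is $o(X/T)$. If $\tilde n=1$ then the conductor of $\tilde\chi$ divides $W$, so that $\tilde\psi(a)=\tilde\chi(a)=-1$ by hypothesis, and the result is $(4\pi/3+o(1))X^{\tilde\beta}/T$, which is positive.

Lastly, by \eqref{l1} and Lemma 2.2 the error terms contribute at most
\begin{align*}
\sum_{\psi,\,n}\ \sum_{|j|\le T}|c_j(n)|\,|E(I_j,\chi_{\psi,n})|
&\ll\frac XT\sum_{r\le P}\ \sideset{}{^*}\sum_{\chi\ (\mathrm{mod}\ r)}\ \max_{I\subset(0,N]}\frac{|E(I,\chi)|}{|I|+N/P}\\
&\ll\frac XTe^{-c_3/\delta},
\end{align*}
since $\log N/\log P\ge1/\delta$. The implied constant is absolute. Thus if $\delta$ is small enough, and $H$ is large in terms of $\delta$, we obtain
\begin{equation}\label{Slower}
S\ge\frac{X}{T\varphi(W)}.
\end{equation}

Let $\mathcal P$ be the set of primes $p\equiv a\pmod W$ which lie in some $I_j$ and satisfy
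\begin{equation}\label{good}
|j+TY(p)|<4.
\end{equation}
Since $F_j(Y(p))\le\Phi(j+TY(p))$, a prime in $\mathcal P$ contributes at most $\log N\le3\log H$ to $S$, and no other prime makes a positive contribution. So \eqref{Slower}, \eqref{Xsize} and \eqref{sizes} give
\[
|\mathcal P|\ge\frac{X}{3TW\log H}\ge\frac{H^{2-\delta}}{(\log H)^3}.
\]

The characters $\chi_{-mp}$ with $p\in\mathcal P$ are distinct and primitive, and their conductors are at most $H^3$. Apply Lemma 2.1 with $Q=H^3$, and discard the exceptions, of which there are at most $H^{3/10}$. At least $H^{2-2\delta}$ primes remain, and for each of them
\[
L(1,\chi_{-mp})=L(1,\chi_{-mp};y)\big(1+O((\log H)^{-4})\big).
\]
For such a prime $p\in I_j$, we find from \eqref{cnf}, \eqref{split} and the definition of $X$ that
\[
T\log\frac{h(-mp)}H=\frac T2\log\frac pX+TY(p)+o(1).
\]
The first term on the right lies in $(j,j+1]$, so by \eqref{good} the right side is at most $6$ in absolute value. As $6/T=1800/(\delta\log H)$, this proves Theorem 3.

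\section{Prescribing the power of $2$: Proofs of Theorems 1 and 2}

\begin{proof}[Proof of Theorem 2]
Fix $\delta\le\epsilon/2$ small enough for Theorem 3, and take $c=\delta/5$ and $C=2000/\delta$. Since $\pi(z)\sim\delta\log H/(4\log_2H)$, we have $\lambda\le\pi(z)-2$ for large $H$.

Suppose first that there is an exceptional character $\tilde\chi$ of level $P$ whose conductor divides $W$. The finitely many $L$-functions of conductor at most $8$ have no zeros near $1$, so for large $H$ this conductor exceeds $8$. It therefore has an odd prime factor $\tilde q\le z$. Choose $\lambda$ distinct odd primes $q_1,\dots,q_\lambda\le z$, all different from $\tilde q$. Let $m$ be their product, and let $\epsilon_1,\dots,\epsilon_\lambda$ be the signs given by Lemma 2.3. By the Chinese remainder theorem there is an $a$ coprime to $W$ with
\begin{equation}\label{choice}
am\equiv3\pmod4,\qquad\text{and}\qquad\leg a{q_i}=\epsilon_i\quad(1\le i\le\lambda).
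\end{equation}
These conditions leave $a$ modulo $\tilde q$ free. Since $\tilde\chi$ is primitive and quadratic, its component at $\tilde q$ is the Legendre symbol, and so we may also arrange that $\tilde\chi(a)=-1$. If there is no such exceptional character, we take any $\lambda$ distinct odd primes up to $z$, and any $a$ coprime to $W$ satisfying \eqref{choice}.

In either case Theorem 3 provides at least $H^{2-\epsilon}$ primes $p\equiv a\pmod W$ with $|h(-mp)-H|\le CH/\log H$. The fields $\mathbb Q(\sqrt{-mp})$ are distinct, and by \eqref{choice} and Lemma 2.3 each of their class groups has Sylow $2$-subgroup $(\Z/2\Z)^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $c$ and $C$ be the constants of Theorem 2 for $\epsilon=1$, and put
\[
H_i=H\Big(1+\frac{5Ci}{\log H}\Big)\qquad\text{for}\qquad1\le i\le\frac{\log H}{6C}.
\]
For large $H$ the intervals $|h-H_i|\le2CH/\log H$ are disjoint and lie in $(H,2H]$. Apply Theorem 2 with $H_i$ in place of $H$. For each integer $0\le\lambda\le c\log H/\log_2H$, it shows that the $i$-th interval contains a class number which is divisible by $2^\lambda$ and not by $2^{\lambda+1}$. Different pairs $(i,\lambda)$ give different integers, and hence
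\[
\N(2H)-\N(H)\gg\frac{(\log H)^2}{\log_2H}.
\]
Summing this over the $\gg\log H$ disjoint dyadic intervals between $\sqrt H$ and $H$ gives the second assertion.
\end{proof}

\end{document}
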